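\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bmo}{\boldsymbol m}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it\bfseries Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp thresholds and optimal decay rates for the compressible Euler
equations with under-damping and critical damping in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the compressible Euler equations in $\R^n$, $n\ge2$, with the damping
$-\frac{\mu}{(1+t)^\lambda}\rho\bu$. Ji and Mei found the optimal decay rates of
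small solutions for $\lambda\in[0,1)$. We extend their theorem to derivatives of
the highest order and to the critical case $\lambda=1$, where global existence
for rotational flows was known only for $\mu>2$.
For $\lambda=1$ we prove that small Sobolev data give global solutions if
$\mu>\frac32$ ($n=2$) or $\mu>1$ ($n\ge3$). For $n=2,3$ these numbers are sharp:
below them, arbitrarily small smooth data blow up. For localized data in $\R^2$
we reach the exact range $\mu>1$, which answers a question of Hou and Yin in that
dimension. For integrable data, $\|\partial_x^k(\rho-1,\bu)\|_{L^2}$ decays like
$(1+t)^{-\min\{\frac n2+k,\frac\mu2\}}$, with an extra factor $\ln^{1/2}(e+t)$ when
$\mu=n+2k$, and these rates are attained. The proofs combine a dyadic energy
estimate having the exact decay exponent, Strichartz estimates, and the transport
of vorticity.
\end{abstract}

\tableofcontents

\section{Introduction}

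\subsection{Modeling equations and background}

We consider the Cauchy problem
\begin{equation}\label{Euler}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho\bu)=0,\\
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p(\rho)
=-\dfrac{\mu}{(1+t)^\lambda}\rho\bu,\\
(\rho,\bu)|_{t=0}=(1+\tilde\rho_0,\bu_0),
\end{cases}
\end{equation}
for the density $\rho$ and the velocity $\bu$ of a gas in $\R^n$. Here $n\ge2$,
$\mu>0$, $\lambda\in[0,1]$, and $p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$.

When $\mu=0$, small smooth data can develop singularities \cite{Sideris}.
When $\mu>0$ and $\lambda=0$, small solutions are global and behave diffusively
\cite{Hsiao-Liu,STW}.

When $0<\lambda<1$ (under-damping), the linear theory is due to Wirth
\cite{Wirth07}, and global existence for $n=2,3$ to Hou and Yin \cite{Hou-Yin}.
For data small in $L^1\cap H^{[n/2]+3}$, Ji and Mei \cite[Theorem 1.1]{Ji-Mei}
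obtained the optimal decay rates of $\partial_x^k(\rho-1)$ for $k\le[\frac n2]+1$
and of $\partial_x^k\bu$ for $k\le[\frac n2]$. Crin-Barat, Pan, Shou and Zhu
\cite{CPSZ} proved global existence in critical Besov spaces. In those spaces,
Crin-Barat, Shou and Zhu \cite[Theorem 2]{CSZ} recently derived optimal decay
rates for general partially dissipative systems, without smallness of the
low-frequency norm. Their rates go up to order $\frac n2$ for the solution, and
up to order $\frac n2-1$ for the faster decay of the damped component.

When $\lambda=1$ (critical damping), the size of $\mu$ matters, already for the
linear wave equation \cite{Wirth04}. In one dimension the threshold for global
existence is $\mu=2$ \cite{Pan1,Pan2}. For $n=2,3$, small compactly supported
\emph{irrotational} data give global solutions if $\mu>3-n$ \cite{Hou-Yin,HWY}.
Blow-up occurs for $n=2$, $\mu\le1$ \cite{Hou-Yin}; see \cite{Lai-Schiavone,CLS}
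for lifespan estimates. Hou and Yin \cite[Remark 1.3]{Hou-Yin} asked whether
irrotationality can be dropped. To our knowledge, the best result for rotational
flows is global existence for $\mu>2$ \cite[Theorem 3.1]{CPSZ}, which is the
one-dimensional condition. The decay rates of \cite{CSZ} cover $\lambda=1$ only
when $\mu$ is sufficiently large.

The purpose of this paper is to carry the theorem of Ji and Mei to $\lambda=1$,
down to the threshold value of $\mu$, and to all orders of differentiation.
It turns out that the threshold for Sobolev data in dimensions $2$ and $3$ is
neither $2$ nor $3-n$, but $\frac{5-n}2$.

\subsection{Main results}

As in \cite{STW,Ji-Mei}, put $\varpi=\frac{\gamma-1}2$,
$v=(\rho^\varpi-1)/\varpi$ and $U=(v,\bu)$. Then \eqref{Euler} becomes
\begin{equation}\label{sym}
\partial_tU+\mathcal AU+Q(U,U)=0,\qquad U|_{t=0}=U_0,
\end{equation}
where $b(t)=\mu(1+t)^{-\lambda}$ and, for $Y=(f,\bh)$,
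\[
\mathcal AY=(\nabla\cdot\bh,\ \nabla f+b\bh),\qquad
Q(U,Y)=(\bu\cdot\nabla f+\varpi v\nabla\cdot\bh,\ \bu\cdot\nabla\bh+\varpi v\nabla f).
\]
Thus $Q(U,Y)=\sum_kA_k(U)\partial_kY$ with symmetric matrices $A_k(U)$ that are
linear in $U$.

\medskip\noindent{\bf Notations.}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product
of $L^2$, $\|\cdot\|_\infty$ for the $L^\infty$ norm, and $\partial_x^k$ for the
collection of derivatives of order $k$. Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and
$\Lambda=\sqrt{-\Delta}$. The Leray projection is $\mathbb P$, and
$\Pi(f,\bh)=(f,\bh-\mathbb P\bh)$ is the acoustic part of $(f,\bh)$.
The homogeneous Littlewood--Paley blocks $\Delta_j$, $j\in\mathbb Z$, have radial
symbols supported in $\mathcal C_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and
$f_j=\Delta_jf$, $S_j=\sum_{l\le j}\Delta_l$. (The symbols $U_0$, $\bu_0$ always denote
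initial data.) For $n=2$ we set
\[
\Omega=x_1\partial_2-x_2\partial_1,\qquad
\tilde\Omega(f,\bh)=(\Omega f,\ \Omega\bh-\bh^\perp),\qquad \bh^\perp=(-h_2,h_1).
\]
We also use
\[
L(t)=(1+t)^{\frac{1+\lambda}2},\qquad B(t)=e^{\int_0^tb},\qquad
\chi=\begin{cases}0,&\lambda<1,\\1,&\lambda=1,\end{cases}\qquad
\mu_n=\begin{cases}\frac32,&n=2,\\1,&n\ge3,\end{cases}
\]
and $J_N=\{t:N\le1+t\le2N\}$ for $N=1,2,4,\dots$. The constants in $\lesssim$ and
$\approx$ never depend on $t$, $j$ or $N$.

\begin{theorem}[Global existence and decay rates]\label{th1}
Let $n\ge2$ and let $s\ge[\frac n2]+2$ be an integer. Assume either
$\lambda\in[0,1)$ and $\mu>0$, or $\lambda=1$ and $\mu>\mu_n$.
Put $\eps=\|U_0\|_{H^s}$, except that $\eps=\|U_0\|_{L^1\cap H^s}$ if
$(n,\lambda)=(2,0)$. There is $\eps_0>0$ such that for $\eps\le\eps_0$ the problem
\eqref{sym} has a unique solution
$U\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$, and
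\begin{equation}\label{stab}
\sup_{t\ge0}\|U(t)\|_{H^s}+\int_0^\infty\|\nabla U(t)\|_\infty\,dt\lesssim\eps .
\end{equation}
If also $U_0\in L^1$, then the following hold for every $0\le k\le s$, with
constants depending on $\|U_0\|_{L^1}$. For $\lambda<1$,
\begin{equation}\label{dec1}
\|\partial_x^kv\|\lesssim(1+t)^{-\frac{1+\lambda}2(\frac n2+k)},\qquad
\|\partial_x^k\bu\|\lesssim(1+t)^{-\frac{1+\lambda}2(\frac n2+k)-\frac{1-\lambda}2}.
\end{equation}
For $\lambda=1$,
\begin{equation}\label{dec2}
\|\partial_x^k(v,\bu)\|\lesssim\Theta_k(t):=
\begin{cases}
(1+t)^{-\frac n2-k},&\mu>n+2k,\\
(1+t)^{-\frac\mu2}\ln^{\frac12}(e+t),&\mu=n+2k,\\
(1+t)^{-\frac\mu2},&\mu<n+2k.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}[Localized data in the plane]\label{th2}
Let $n=2$, $\lambda=1$, $1<\mu\le\frac32$, and let $s\ge2+\frac8{\mu-1}$ be an
integer. There is $\eps_0>0$ such that the conclusions of Theorem \ref{th1} hold
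for every compactly supported $U_0$ with
$\eps:=\|U_0\|_{H^s}+\|\tilde\Omega U_0\|_{L^1\cap L^2}\le\eps_0$.
\end{theorem}

Neither theorem assumes that the flow is irrotational. The next two results
show that the rates and the conditions on $\mu$ are sharp.

\begin{theorem}[Optimality of the rates]\label{th3}
Let $U$ be given by Theorem \ref{th1} or \ref{th2}, with $U_0\in L^1$.
In each of the following cases, \eqref{dec1} or \eqref{dec2} holds with
$\approx$ in place of $\lesssim$, for all $0\le k\le s$ and all large $t$.

(i) $\int\tilde\rho_0\,dx\ne0$, and either $\lambda<1$, or $\lambda=1$ and $\mu\ge n$.

(ii) $\lambda=1$, $1<\mu<n$, and $U_0=\epsilon\Phi$, where $\Phi\in C_c^\infty$,
$\Pi\Phi\ne0$, and $\epsilon>0$ is small depending on $\Phi$.
\end{theorem}

\begin{theorem}[Sharpness of the thresholds]\label{th4}
Let $\lambda=1$.

(i) Let $n\in\{2,3\}$ and $0<\mu<\mu_n$. For every $s$ there are
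$\tilde\rho_0\in C_c^\infty$ of arbitrarily small $H^s$ norm such that
\eqref{Euler}, with $\bu_0=0$, has no global $C^1$ solution with $\rho>0$.

(ii) Let $n=2$ and $0<\mu\le1$. There is $\phi\in C_c^\infty$ such that the same
happens for $\tilde\rho_0=\epsilon\phi$ and all small $\epsilon>0$.

(iii) Let $n\ge2$ and $0<\mu\le1$. If $\operatorname{curl}\bu_0\not\equiv0$, then no
global solution in the class of Theorem \ref{th1} satisfies
$\int_0^\infty\|\nabla\bu\|_\infty dt<\infty$.
\end{theorem}

Blow-up in the range (ii) is due to Hou and Yin \cite{Hou-Yin}. We include it
because the proof of (i) gives it as well. For the original unknowns we obtain
the following.

\begin{corollary}\label{cor}
(i) Theorems \ref{th1}--\ref{th3} hold with $\rho-1$ in place of $v$ in the decay
estimates. If $\lambda<1$, $U_0\in L^1$, $q\in[2,\infty]$ and
$k+n(\frac12-\frac1q)<s$, then
\[
\|\partial_x^k(\rho-1)\|_{L^q}+(1+t)^{\frac{1-\lambda}2}\|\partial_x^k\bu\|_{L^q}
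\lesssim(1+t)^{-\frac{1+\lambda}2(n(1-\frac1q)+k)}.
\]

(ii) Let $n=2$ and $\lambda=1$. The problem \eqref{Euler} has a global classical
solution for $(\tilde\rho_0,\bu_0)=\epsilon\Phi$, for every $\Phi\in C_c^\infty$ and all
$0<\epsilon\le\epsilon_0(\Phi)$, if and only if $\mu>1$.
\end{corollary}

\begin{remark}
The main new results are those for $\lambda=1$. For $\lambda<1$, Theorem \ref{th1}
contains the decay estimates of \cite[Theorem 1.1]{Ji-Mei} and needs one
derivative less. What it adds to \cite{Ji-Mei,CSZ} in that range is the optimal
rate for both $v$ and $\bu$ up to the top order $k=s$, with matching lower bounds
for all data of nonzero mass. The results of \cite{CPSZ,CSZ} require less
regularity than ours and also cover $\lambda<0$.
\end{remark}

\begin{remark}
For $n\ge3$ and $\lambda=1$, Theorem \ref{th4}(iii) shows that \eqref{stab} holds for
all small data exactly when $\mu>1$. We do not decide whether small $H^s$ data
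can blow up when $\mu=\mu_n$, nor do we determine the blow-up threshold for
$n\ge4$. For $n=3$, the question of Hou and Yin is answered here for $\mu>1$ and
remains open for $0<\mu\le1$.
\end{remark}

\begin{remark}
The number $\frac{5-n}2$ comes from flat wave packets, as in Knapp's example.
A packet of thickness $1$, width $D$ and $L^2$ norm $\epsilon$ has amplitude
$\epsilon D^{-\frac{n-1}2}$, and it does not spread before time $D^2$. The damping
contributes a factor $t^{-\mu/2}$. The steepening accumulated by time $D^2$ is
therefore of size $\epsilon D^{\frac{5-n}2-\mu}$. Section 4 makes this rigorous.
The angular derivative in Theorem \ref{th2} excludes such packets.
\end{remark}

\begin{remark}
Several tools are borrowed. The splitting into time-dependent zones is Wirth's
\cite{Wirth04,Wirth07}. Energies with a cross term go back to Shizuta and
Kawashima \cite{SK}, and were used blockwise with a moving frequency threshold in
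\cite{CPSZ,CSZ}. Treating the acoustic part by Strichartz estimates and the
vorticity by transport is familiar from the low Mach number limit \cite{DH}.
The gain from angular regularity is due to \cite{MNNO,Sterbenz,SSW}. The blow-up
proof uses averaged quantities as in \cite{Sideris}, with an exponential test
function as in \cite{Lai-Schiavone}. What allows us to pass below $\mu=2$ is that
our energy estimate keeps the exact factor $(1+t)^{-\mu/2}$. Dispersion then has
to be used only on each interval $J_N$, where the damping is a bounded perturbation.
\end{remark}

Section 2 treats the linear system. Theorems \ref{th1}--\ref{th3} are proved in
Section 3, and Theorem \ref{th4} and Corollary \ref{cor} in Section 4.

\section{Time-dependent damped linear hyperbolic system}

Call $M>0$ \emph{admissible} if $\lambda<1$, or if $\lambda=1$ and $M\le\mu/2$.
For admissible $M$ define
\[
w_j(t)=\Big(\frac{1+2^jL(t)}{1+2^j}\Big)^M .
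\]
Then $w_j(0)=1$ and
\begin{equation}\label{w}
w_j\le w_{j+1}\le2^Mw_j,\qquad w_j\approx(1+2^jL)^M\ \ (j\le0),\qquad
w_j\approx L^M\ \ (j\ge0).
\end{equation}
Throughout this section $W=(f,\bh)$ is real valued, is $C^1$ in time with values
in $L^2$, and has Fourier support in $\mathcal C_j$. We write $r=2^j$.

\begin{lemma}\label{le-lin}
There is $\delta_*>0$, independent of $j$ and $M$, with the following property.
Suppose that $\partial_tW+\mathcal AW+Q(V,W)=R$, where $V$ is real, bounded and
Lipschitz in $x$, and $\|V\|_\infty\le\delta_*$. Put
$K=\|R\|+(\|\nabla V\|_\infty+\chi b\|V\|_\infty)\|W\|$. Then for every admissible $M$,
\begin{equation}\label{lin}
w_j(t)\|W(t)\|\lesssim\|W(0)\|+\int_0^tw_j(\tau)K(\tau)\,d\tau .
\end{equation}
\end{lemma}
\pf
The symmetry of $A_k(V)$ and Bernstein's inequality give
\[
\frac d{dt}\|W\|^2=-2b\|\bh\|^2+O(K\|W\|),\qquad
\|Q(V,W)\|\lesssim r\|V\|_\infty\|W\|.
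\]

Step I: The zone $r\ge2b(t)$. Let $I=\langle\bh,\nabla\Lambda^{-2}f\rangle$ and
$E=\|W\|^2+bI$. Since $|I|\le r^{-1}\|W\|^2$, we have
$\frac12\|W\|^2\le E\le\frac32\|W\|^2$. The equation yields
\[
I'=-\|f\|^2+\|\bh\|^2-\|\mathbb P\bh\|^2-bI
+O\big(r^{-1}\|R\|\|W\|+\|V\|_\infty\|W\|^2\big).
\]
Hence
\begin{equation}\label{hyp}
E'+bE+b\|\mathbb P\bh\|^2=b'I+O\big(K\|W\|+b\|V\|_\infty\|W\|^2\big).
\end{equation}
If $\lambda=1$, the last error is part of $K\|W\|$. If $\lambda<1$, it is at most
$\frac12bE$ for small $\delta_*$. Moreover $|b'I|\le2r^{-1}|b'|E$. The integral of
$r^{-1}|b'|$ over this zone is at most $\frac12$, because $b$ is nonincreasing.

Step II: The zone $r<2b(t)$. If $\lambda=1$, take $E=\|W\|^2$, so that
$E'\lesssim K\sqrt E$. If $\lambda<1$, take
$E=\|W\|^2+\eta b^{-1}\langle\bh,\nabla f\rangle$. For small $\eta>0$ we have
$E\approx\|W\|^2$, and
\begin{align*}
E'={}&-2b\|\bh\|^2-\frac\eta b\|\nabla f\|^2+\frac\eta b\|\nabla\cdot\bh\|^2
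+\eta\big((1/b)'-1\big)\langle\bh,\nabla f\rangle\\
&+O\Big(K\|W\|+\frac{r^2}b\|V\|_\infty\|W\|^2\Big).
\end{align*}
Here $\|\nabla\cdot\bh\|\le4b\|\bh\|$ and $0\le(1/b)'\le1/\mu$. For small $\eta$, the
first line is therefore at most
$-b\|\bh\|^2-\frac\eta{2b}\|\nabla f\|^2\le-c\,r^2b^{-1}E$. Taking $\delta_*$ small, we get
$E'\le-\frac c2r^2b^{-1}E+CK\sqrt E$.

Step III: Comparison with the weight. The zone changes at most once, so
\[
\|W(t)\|\lesssim e^{-\int_0^td}\|W(0)\|+\int_0^te^{-\int_\tau^td}K(\tau)\,d\tau .
\]
Here $d=\frac{\mu}{2(1+t)}\mathbf 1_{\{rL\ge2\mu\}}$ if $\lambda=1$, and
\[
d=c\min\Big\{b,\frac{r^2}b\Big\}
=\frac c{1+t}\min\Big\{\mu(1+t)^{1-\lambda},\frac{r^2L^2}\mu\Big\}
\quad\text{if }\lambda<1 .
\]
We have $(\ln w_j)'\le M/(1+t)$. Thus $(\ln w_j)'\le d$ unless $t\le C_M$ or
$rL(t)\le C_M$. These exceptional times form an initial interval on which
$w_j\approx1$. Hence $e^{-\int_\tau^td}\lesssim w_j(\tau)/w_j(t)$, which proves \eqref{lin}.
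\epf

For acoustic waves and $\lambda=1$, the estimate can be reversed.

\begin{lemma}\label{le-rev}
Let $\lambda=1$, $\mathbb P\bh=0$ and $\partial_tW+\mathcal AW=R$. If $rL(t_*)\ge\eta>0$,
then for $t\ge t_*$,
\[
L(t)^{\frac\mu2}\|W(t)\|\ge cL(t_*)^{\frac\mu2}\|W(t_*)\|
-C\int_{t_*}^tL^{\frac\mu2}\|R\|\,d\tau ,
\]
where $c,C>0$ depend only on $\eta$ and $\mu$.
\end{lemma}
\pf
Take $E$ as above and $y=L^{\mu/2}\sqrt E$. In each zone we have
$y'\ge-ay-CL^{\mu/2}\|R\|$. In the zone $r\ge2b$ this holds with $a=r^{-1}|b'|$, by
\eqref{hyp}, and $\int a\le\frac12$. In the zone $\eta\le rL<2\mu$ it holds with $a=b$,
and $\int a\le\mu\ln(2\mu/\eta)$. Integrating over the two zones in turn gives the claim.
\epf

\begin{lemma}\label{le-str}
Let $\lambda=1$ and $\partial_tW+\mathcal AW=R$ on a compact interval $J\subset J_N$.

(i) If $n=2$ and $4<q<\infty$, or $n\ge3$ and $2<q<\infty$, then
\begin{equation}\label{str}
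\int_J\|\Pi W\|_\infty dt\lesssim N^{1-\frac1q}\,r^{\frac n2-\frac1q}
\Big(\sup_J\|W\|+\int_J\|R\|\,dt\Big).
\end{equation}

(ii) If $n=2$ and $2<q<\infty$, then \eqref{str} holds with $\|W\|$ and $\|R\|$
replaced by $\|W\|+\|\tilde\Omega W\|$ and $\|R\|+\|\tilde\Omega R\|$.
\end{lemma}
\pf
Let $z=f+i\Lambda^{-1}\nabla\cdot\bh$. Then $\|\Pi W\|_\infty\lesssim\|z\|_\infty$, because
the Riesz transforms are bounded on $L^\infty$ functions with spectrum in
$\mathcal C_j$. Also $\partial_tz-i\Lambda z=F$ with $\|F\|\lesssim b\|W\|+\|R\|$, and
$\int_Jb\le\mu\ln2$. For $n=2$, $\Omega z$ is formed from $\tilde\Omega W$ in the same way,
since $\nabla\cdot(\Omega\bh-\bh^\perp)=\Omega\nabla\cdot\bh$. By H\"older's inequality in
time, Duhamel's formula and scaling, it suffices to show that for $\zeta$ with
spectrum in $\mathcal C_0$,
\[
\|e^{it\Lambda}\zeta\|_{L^q(\R;L^\infty)}\lesssim\|\zeta\|\ \text{ in case (i)},\qquad
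\|e^{it\Lambda}\zeta\|_{L^q(\R;L^\infty)}\lesssim\|\zeta\|+\|\Omega\zeta\|\ \text{ in case (ii)}.
\]

The Strichartz estimate \cite{KT} states that
$\|e^{it\Lambda}\zeta\|_{L^q(\R;L^p)}\lesssim\|\zeta\|$ for such $\zeta$ if $q>2$, $2\le p<\infty$ and
$\frac2q+\frac{n-1}p\le\frac{n-1}2$. Taking $p$ large and using Bernstein's inequality
gives the first bound.

The second bound is known \cite{SSW}; here is a short proof in the spirit of
\cite{MNNO}. With $e_\theta=(\cos\theta,\sin\theta)$,
\[
e^{it\Lambda}\zeta(x)=\frac1{4\pi^2}\int_0^{2\pi}\psi(t+x\cdot e_\theta,\theta)\,d\theta,
\qquad \psi(\tau,\theta)=\int_0^\infty e^{i\tau\varrho}\hat\zeta(\varrho e_\theta)\varrho\,d\varrho .
\]
Let $H(\tau)=\sup_\theta|\psi(\tau,\theta)|$, so that
$H^2\lesssim\int(|\psi|^2+|\partial_\theta\psi|^2)\,d\theta$. Plancherel's theorem and the
Cauchy--Schwarz inequality give
$\|H\|_{L^2\cap L^\infty}\lesssim\|\zeta\|+\|\Omega\zeta\|$. Fix $2<p<q$. Since
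$(1-y^2)^{-1/2}\in L^{p'}(-1,1)$,
\[
|e^{it\Lambda}\zeta(x)|\lesssim\int_{-1}^1\frac{H(t+|x|y)}{\sqrt{1-y^2}}\,dy
\lesssim\big(\mathcal M(H^p)(t)\big)^{1/p},
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. It is bounded on
$L^{q/p}(\R)$, so the $L^q$ norm of the right side is $\lesssim\|H\|_{L^q}$.
\epf

\section{Reformulated Euler system}

We use two standard facts. First, for an integer $s>\frac n2+1$ and $U_0\in H^s$, the
symmetric system \eqref{sym} has a unique local solution in
$C_tH^s\cap C^1_tH^{s-1}$, which continues as long as its $H^s$ norm is bounded
\cite{Majda}. Second, a $C^1$ solution vanishes at $(t,x)$ if
$\operatorname{dist}(x,\operatorname{supp}U_0)>t$. This follows from the energy estimate on
backward cones of speed one, because $|Q(U,U)|\lesssim|\nabla U||U|$.

\subsection{Weighted energy estimates}

Let $U$ be a solution on $[0,T]$. Define
\begin{gather*}
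g=\sum_j2^j\|U_j\|_\infty,\qquad a_j=\sup_{l\ge j-5}\|U_l\|,\\
G=g+\chi b\|U\|_\infty,\qquad
G_1=L^{-\frac n2}\ln(eL)\big(\|\nabla U\|+L^{-1}\|U\|\big).
\end{gather*}
Note that $\|\nabla U\|_\infty\lesssim g\lesssim\|U\|_{H^s}$. In this subsection we assume a
priori that
\begin{equation}\label{apriori}
\mathcal E(T):=\sup_{[0,T]}\|U\|_\infty+\int_0^T(G+G_1)\,dt
+\chi\sup_N\int_{J_N\cap[0,T]}\|U\|_\infty dt\le\delta_0 .
\end{equation}
Here $\delta_0\le1$ is fixed so small that $\|S_jU\|_\infty\le\delta_*$ for all $j$.

We consider a solution $Y\in C_tH^1$ of
\begin{equation}\label{Y}
\partial_tY+\mathcal AY+F=0,\qquad F=Q(U,Y)+\kappa Q(Y,U),\qquad\kappa\in\{0,1\}.
\end{equation}
The cases we need are $Y=U$ with $\kappa=0$, and $Y=\tilde\Omega U$ with $\kappa=1$.
Apply Lemma \ref{le-lin} with $W=Y_j$, $V=S_{j-3}U$ and
$R=Q(S_{j-3}U,Y_j)-F_j$, and write $K_j$ for the corresponding $K$. Then
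\begin{equation}\label{block}
w_j(t)\|Y_j(t)\|\lesssim\|Y_j(0)\|+\int_0^tw_jK_j\,d\tau .
\end{equation}

\begin{lemma}\label{le-rem}
(i) $\|(K_j)_j\|_{\ell^2}\lesssim G\|Y\|$ and $\|F_j\|\lesssim(g+2^j\|U\|_\infty)\|Y\|$.

(ii) If $Y=U$ and $\kappa=0$, then $K_j\lesssim Ga_j$ and
$\|F_j\|\lesssim(g+2^j\|U\|_\infty)a_j$.

(iii) If $2^jL\le1$, then
$K_j+\|F_j\|\lesssim2^{jn/2}\big(\|\nabla U\|+L^{-1}\|U\|\big)\|Y\|$.
\end{lemma}
\pf
We use Bony's decomposition $Q(U,Y)=Q^1+Q^2+Q^3$, where
\[
Q^1=\sum_lQ(S_{l-3}U,Y_l),\quad Q^2=\sum_lQ(U_l,S_{l-3}Y),\quad
Q^3=\sum_{|l-l'|\le2}Q(U_l,Y_{l'}).
\]
Only terms with $|l-j|\le3$ contribute to $\Delta_jQ^1$ and $\Delta_jQ^2$, and only
terms with $l\ge j-5$ contribute to $\Delta_jQ^3$. We have
\begin{align*}
\Delta_jQ^1-Q(S_{j-3}U,Y_j)=\sum_{|l-j|\le3}\Big\{&
\sum_k[\Delta_j,A_k(S_{l-3}U)]\partial_kY_l\\
&+Q(S_{l-3}U-S_{j-3}U,\Delta_jY_l)\Big\}.
\end{align*}
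By the commutator estimate
$\|[\Delta_j,\phi]f\|\lesssim2^{-j}\|\nabla\phi\|_\infty\|f\|$ \cite[Lemma 2.97]{BCD}, the norm of
this expression is $\lesssim g\sum_{|l-j|\le3}\|Y_l\|$. Also
$\|Q(S_{j-3}U,Y_j)\|\lesssim2^j\|U\|_\infty\|Y_j\|$.

Estimating the factor $U$ in $L^\infty$ gives
$\|Q^2\|+\|Q^3\|+\|Q(Y,U)\|\lesssim g\|Y\|$, and (i) follows. If $Y=U$, we estimate the
differentiated factor in $L^\infty$ instead. This gives
$\|\Delta_jQ^2\|+\|\Delta_jQ^3\|\lesssim ga_j$, and (ii) follows.

For (iii), write $Q(U,Y)=\sum_k\{\partial_k(A_k(U)Y)-A_k(\partial_kU)Y\}$. Then use
$\|\Delta_jf\|\lesssim2^{jn/2}\|f\|_{L^1}$, $\|S_{j-3}U\|_\infty\lesssim2^{jn/2}\|U\|$, and
$2^j+\chi b\lesssim L^{-1}$.
\epf

\begin{lemma}\label{le-Hs}
For every admissible $M$ and $t\in[0,T]$,
\begin{equation}\label{Hs}
\|U\|_{H^s}+\sup_j(1+2^j)^sw_ja_j+L^M\Big(\sum_{j>0}4^{js}\|U_j\|^2\Big)^{\frac12}
\lesssim\|U_0\|_{H^s}.
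\end{equation}
\end{lemma}
\pf
The inequality $\frac d{dt}\|U\|^2\lesssim g\|U\|^2$ gives $\|U\|\lesssim\|U_0\|$. Put
$x_j=w_j\|U_j\|$ and $X=\sup_jx_j+\|(2^{js}x_j)_j\|_{\ell^2}$. This is bounded on $[0,T]$,
since $w_j\le L^M$. By \eqref{w} and Lemma \ref{le-rem}(ii),
$w_jK_j\lesssim G\sup_{l\ge j-5}x_l$. Moreover,
\[
\sum_j4^{js}\sup_{l\ge j-5}x_l^2\le\sum_lx_l^2\sum_{j\le l+5}4^{js}\lesssim X^2 .
\]
Thus \eqref{block} and Minkowski's inequality give
$X(t)\lesssim\|U_0\|_{H^s}+\int_0^tGX$. Gronwall's inequality, \eqref{apriori} and
\eqref{w} now yield \eqref{Hs}.
\epf

\begin{lemma}\label{le-L1}
(i) Let $M\ge\frac n2$ be admissible, $U_0\in L^1$, and
$c_j=\min\{2^{jn/2},2^{-js}\}$. Then
\[
w_j\|U_j\|\lesssim c_j\|U_0\|_{L^1\cap H^s}\quad\text{for all }j .
\]
For each fixed $\eta>0$, the same bound holds for $w_ja_j$ when $2^jL\ge\eta$.

(ii) Let $\lambda=1$ and let $M<\frac n2$ be admissible. If $Y$ solves \eqref{Y} and
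$Y(0)\in L^1$, then $\|Y(t)\|\lesssim L^{-M}\|Y(0)\|_{L^1\cap L^2}$.
\end{lemma}
\pf
(i) Let $X=\sup_jw_j\|U_j\|/c_j$. Then $X(0)\lesssim\|U_0\|_{L^1\cap H^s}$. Also $X$ is
bounded on $[0,T]$, because
$\frac d{dt}\|U_j\|\le\|F_j\|\lesssim2^{jn/2}\|U\|\|\nabla U\|$.

Suppose $2^jL\ge\eta$. For $l\ge j-5$, the ratio $c_l/w_l$ is comparable to
$L^{-M}2^{l(\frac n2-M)}$ if $l\le0$, and to $L^{-M}2^{-ls}$ if $l\ge0$. This is
nonincreasing in $l$. Hence $w_ja_j\lesssim c_jX$, and so $w_jK_j\lesssim c_jGX$.

Suppose $2^jL\le1$. Then $w_j\approx1$. Summing the blocks gives
$\|U\|\lesssim L^{-n/2}\ln(eL)X$, so Lemma \ref{le-rem}(iii) yields
$w_jK_j\lesssim c_jG_1X$.

By \eqref{block}, $X(t)\lesssim X(0)+\int_0^t(G+G_1)X$, and Gronwall's inequality applies.

(ii) We have $w_j(\tau)/w_j(t)\le L(t)^{-M}(L(\tau)+2^{-j})^M$. Insert this in
\eqref{block} and take the $\ell^2$ norm. Using $M<\frac n2$ and Lemma
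\ref{le-rem}(i), (iii), we find
\begin{align*}
L(t)^M\|Y(t)\|&\lesssim\|Y(0)\|_{L^1\cap L^2}
+\int_0^t\Big(L^M\|(K_j)_j\|_{\ell^2}+\sum_{2^jL(\tau)\le1}2^{-jM}K_j\Big)d\tau\\
&\lesssim\|Y(0)\|_{L^1\cap L^2}+\int_0^t(G+G_1)L^M\|Y\|\,d\tau .
\end{align*}
Gronwall's inequality completes the proof.
\epf

\subsection{Global existence}

\begin{proposition}\label{pr-ex}
Under the hypotheses of Theorem \ref{th1} or \ref{th2}, the solution is global,
$\mathcal E(T)\lesssim\eps$ uniformly in $T$, and \eqref{stab} holds. If $\lambda=1$, there is
$\delta_2>0$ such that $\int_0^\infty L^{\delta_2}g\,dt\lesssim\eps$.
\end{proposition}
\pf
We show that \eqref{apriori} implies $\mathcal E(T)\le C\eps$ with $C$ independent of $T$.
The function $\mathcal E$ is continuous and $\mathcal E(0)\lesssim\eps$. For small $\eps_0$,
\eqref{apriori} then persists, and \eqref{Hs} gives global existence and
\eqref{stab}. The bound $\|U\|_\infty\lesssim\eps$ is already contained in \eqref{Hs}.

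Step I: The case $\lambda<1$. Take $M=\frac n2+3$. By \eqref{Hs} and Bernstein's inequality,
\begin{equation}\label{gL}
g\lesssim\eps\sum_j\frac{2^{j(\frac n2+1)}}{(1+2^j)^sw_j}\lesssim\eps L^{-\frac n2-1},
\qquad\|\nabla U\|\lesssim\eps L^{-1}.
\end{equation}
Hence $G+G_1\lesssim\eps L^{-\frac n2-1}\ln(eL)$. This is integrable unless
$(n,\lambda)=(2,0)$. In that case Lemma \ref{le-L1}(i) gives
$G+G_1\lesssim\eps L^{-3}\ln(eL)$, which is integrable.

From now on $\lambda=1$, so that $L=1+t$ and $\mu>1$. Using \eqref{Hs} with
$M=\frac12$, we get $\|\nabla U\|\lesssim\eps L^{-1/2}$, and hence $\int_0^TG_1\lesssim\eps$. Let
$J=J_N\cap[0,T]$. It remains to find $\delta_1>0$ such that
\begin{equation}\label{goal}
\int_Jg\,dt\lesssim\eps N^{-\delta_1},\qquad\int_J\|U\|_\infty dt\lesssim\eps .
\end{equation}
Indeed, $b\approx N^{-1}$ on $J$, so summing over $N$ gives $\int_0^TG\lesssim\eps$. It also
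gives the last assertion, with $\delta_2=\delta_1/2$. We prove \eqref{goal} separately
for the two parts of $U=(0,\mathbb P\bu)+\Pi U$.

Step II: The vortical part. The vorticity $\omega_{ik}=\partial_iu_k-\partial_ku_i$ satisfies
\begin{equation}\label{vort}
(\partial_t+\bu\cdot\nabla+b)\omega_{ik}
=-\sum_l(\partial_iu_l\,\omega_{lk}+\partial_ku_l\,\omega_{il}).
\end{equation}
Since $\int_0^T\|\nabla\bu\|_\infty\lesssim1$, integration along particle paths gives
$\|\omega\|_{L^2\cap L^\infty}\lesssim\eps(1+t)^{-\mu}$. We have
\[
\|\Delta_j\mathbb P\bu\|_\infty\lesssim2^{-j}\min\{\|\omega\|_\infty,2^{jn/2}\|\omega\|\},\qquad
\|\Delta_j\mathbb P\bu\|_\infty\lesssim\eps2^{jn/2}(1+2^j)^{-s}.
\]
As $n\ge2$ and $s\ge\frac n2+\frac32$, it follows that on $J$,
\[
(1+2^j)\|\Delta_j\mathbb P\bu\|_\infty\lesssim\eps\min\{N^{-\mu},2^{-|j|/2}\}.
\]
Therefore
\[
\int_J\sum_j(1+2^j)\|\Delta_j\mathbb P\bu\|_\infty dt\lesssim\eps N^{1-\mu}\ln(2N),
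\]
which is sufficient because $\mu>1$.

Step III: The acoustic part in Theorem \ref{th1}. Put
$I_j=\int_J\|\Pi U_j\|_\infty dt$. We need
\begin{equation}\label{goal2}
\sum_{j\le0}I_j\lesssim\eps,\qquad\sum_j2^jI_j\lesssim\eps N^{-\delta_1}.
\end{equation}
Choose an admissible $M$ with $\mu_n/2<M<1$. Then choose $q$ as in Lemma
\ref{le-str}(i) such that
\[
\delta:=M-1+\tfrac1q>0\quad(n=2),\qquad
\delta:=M-1+\tfrac1q>\tfrac12-\tfrac1q\quad(n\ge3).
\]
This is possible with $q$ close to $4$, respectively $2$. By Lemma
\ref{le-rem}(ii) and \eqref{apriori}, $\int_J\|F_j\|\lesssim(1+2^j)\sup_Ja_j$. Lemma
\ref{le-str} therefore gives
\begin{equation}\label{Ij}
I_j\lesssim N^{1-\frac1q}2^{j(\frac n2-\frac1q)}(1+2^j)\sup_Ja_j .
\end{equation}

For $j\le0$, \eqref{Hs} and $n\ge2$ yield
\[
I_j\lesssim\eps(2^jN)^{1-\frac1q}(1+2^jN)^{-M}
\lesssim\eps\min\{(2^jN)^{\frac12},(2^jN)^{-\delta}\}.
\]
Since $0<\delta<1$, we obtain $\sum_{j\le0}I_j\lesssim\eps$ and
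$\sum_{j\le0}2^jI_j\lesssim\eps N^{-\delta}$.

For $j>0$, put $\sigma=s-\frac n2-1$. Using \eqref{Hs} with either \eqref{Ij} or
Bernstein's inequality, we get
\begin{equation}\label{high}
2^jI_j\lesssim\eps\min\big\{N^{-\delta}2^{j(1-\frac1q-\sigma)},\ N^{1-M}2^{-j\sigma}\big\}.
\end{equation}
If $n=2$, then $\sigma\ge1$ and the first bound sums to $O(\eps N^{-\delta})$. If $n\ge3$,
then $\sigma\ge\frac12$. We use the first bound for $2^j\le N$ and the second for
$2^j>N$, and find
\[
\sum_{j>0}2^jI_j\lesssim\eps\big(N^{-\delta+\frac12-\frac1q}+N^{\frac12-M}\big).
\]
Both exponents are negative, so \eqref{goal2} holds.

Step IV: The acoustic part in Theorem \ref{th2}. Take $M=\frac\mu2$ and
$\frac1q=\frac{3-\mu}4$. Then $\frac12<M<1$, $q>2$, and
$\delta:=M-1+\frac1q=\frac{\mu-1}4$.

The solution has compact support in $x$, so $Z=\tilde\Omega U\in C_tH^{s-1}$. The system
\eqref{sym} is invariant under rotations, and $\tilde\Omega$ is their generator. Hence
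$\tilde\Omega Q(U,U)=Q(U,Z)+Q(Z,U)$, and $Z$ solves \eqref{Y} with $\kappa=1$. Lemma
\ref{le-L1}(ii) gives $\|Z\|\lesssim\eps L^{-M}$. By Lemma \ref{le-rem}(i) and
\eqref{apriori},
\[
\int_J\|\Delta_j\tilde\Omega Q(U,U)\|\,dt\lesssim(1+2^j)\eps N^{-M}.
\]
Since $\tilde\Omega$ commutes with $\Delta_j$, Lemma \ref{le-str}(ii) now gives \eqref{Ij}
with $\sup_Ja_j+\eps N^{-M}$ in place of $\sup_Ja_j$.

For $j\le0$, the new term contributes $O(\eps N^{-\delta}2^{j(1-\frac1q)})$ to $I_j$. This
is summable, and the other term is treated as in Step III. For $j>0$, the second
bound in \eqref{high} is still valid, so
\[
2^jI_j\lesssim\eps\min\big\{N^{-\delta}2^{3j},\ N^{1-M}2^{-j(s-2)}\big\}.
\]
Split the sum at $2^j=N^{\delta/4}$. The assumption on $s$ says that
$\delta(s-2)/4\ge\frac12$. Hence
$\sum_{j>0}2^jI_j\lesssim\eps(N^{-\delta/4}+N^{\frac12-M})$, and \eqref{goal2} holds again.
\epf

\subsection{Optimal decay estimates}

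Lemmas \ref{le-Hs} and \ref{le-L1} now hold for all $t\ge0$. We assume $U_0\in L^1$,
allow constants to depend on $U_0$, and write $F=Q(U,U)=(F^v,F^u)$.

\medskip\noindent{\it\bfseries Proof of Theorems \ref{th1} and \ref{th2}.}
Only \eqref{dec1} and \eqref{dec2} remain. If $M\ge\frac n2$ is admissible, Lemma
\ref{le-L1}(i) and \eqref{Hs} give, for $0\le k\le s$,
\begin{equation}\label{sum}
\|\partial_x^kU\|^2\lesssim\sum_{j\le0}2^{j(n+2k)}(1+2^jL)^{-2M}+L^{-2M}.
\end{equation}

Let $\lambda=1$ and $M=\frac\mu2$. If $\mu\ge n$, the right side of \eqref{sum} is
$\approx\Theta_k^2$. If $\mu<n$, Lemma \ref{le-L1}(ii) gives $\|U\|\lesssim L^{-\mu/2}$. Together
with \eqref{Hs} this gives $\|U\|_{H^s}\lesssim L^{-\mu/2}$. So \eqref{dec2} holds in both cases.

Let $\lambda<1$ and $M=\frac n2+s+2$. Then \eqref{sum} gives the estimate of $v$ in
\eqref{dec1}. The rate claimed for $\bu$ is $b^{-1}L^{-\frac n2-k-1}$, and by \eqref{Hs} the
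part $\bu-S_0\bu$ decays faster than this in $H^s$. For $j\le0$ we have
\[
\|\nabla v_j\|+\|F_j\|\lesssim2^{jn/2}L^{-1}(1+2^jL)^{1-M}.
\]
This follows from Lemma \ref{le-L1}(i) and \eqref{gL}, together with Lemma
\ref{le-rem}(ii) if $2^jL\ge1$ and Lemma \ref{le-rem}(iii) if $2^jL\le1$. Summing
over $j$, we get $\|\partial_x^kS_0(\nabla v+F^u)\|\lesssim L^{-\frac n2-k-1}$. Since
$\partial_t(B\bu)=-B(\nabla v+F^u)$,
\[
\|\partial_x^kS_0\bu(t)\|\lesssim\frac1{B(t)}\Big(1+\int_0^tBL^{-\frac n2-k-1}d\tau\Big)
\lesssim b(t)^{-1}L(t)^{-\frac n2-k-1}.
\]
The last step is l'H\^opital's rule, using $\lambda<1$.
\epf

\noindent{\it\bfseries Proof of Theorem \ref{th3}.}
Step I: Frequencies below $L^{-1}$. Let $\mathfrak m=\int\tilde\rho_0\ne0$. Put
$\tilde\rho=\rho-1$, $\bmo=\rho\bu$, and
\begin{equation}\label{Psi}
\Psi(z)=\frac{(1+z)^\gamma-1}\gamma-z,\qquad
\mathbb F=\rho\bu\otimes\bu+\Psi(\tilde\rho)\,\mathrm{Id}.
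\end{equation}
Then $\|\mathbb F\|_{L^1}\lesssim\|U\|^2\to0$, and \eqref{Euler} gives
\begin{equation}\label{four}
\partial_t\hat{\tilde\rho}=-i\xi\cdot\hat\bmo,\qquad
\hat\bmo(t)=\frac1{B(t)}\Big(\hat\bmo(0)
-i\int_0^tB\,(\hat{\tilde\rho}\,\xi+\hat{\mathbb F}\xi)\,d\tau\Big).
\end{equation}
Let $\beta(t)=B(t)^{-1}\int_0^tB$. Then $\beta\lesssim1/b$, and $\beta\approx1/b$ for $t\ge1$.
Also $\int_0^t1/b\lesssim L^2$ and $\int_0^\infty B^{-1}<\infty$; for $\lambda=1$ the latter uses
$\mu>1$. Therefore
\[
\sup_{\tau\le t}|\hat{\tilde\rho}(\tau,\xi)-\hat{\tilde\rho}(0,\xi)|
\lesssim|\xi|+|\xi|^2L(t)^2\Big(1+\sup_{\tau\le t}|\hat{\tilde\rho}(\tau,\xi)|\Big).
\]
The function $\hat{\tilde\rho}(0,\cdot)$ is continuous and equals $\mathfrak m$ at the origin.
So there are $\eta>0$ and $t_0$ such that
\begin{equation}\label{mass}
|\hat{\tilde\rho}(\tau,\xi)-\mathfrak m|\le\tfrac14|\mathfrak m|
\quad\text{for } t\ge t_0,\ \ \tau\le t,\ \ |\xi|L(t)\le2\eta .
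\end{equation}
Since $\|v-\tilde\rho\|_{L^1}\lesssim\|v\|^2\to0$, after increasing $t_0$ we have
\begin{equation}\label{vlow}
|\hat v(t,\xi)|\ge\tfrac12|\mathfrak m|\quad\text{for } t\ge t_0,\ \ |\xi|L(t)\le2\eta .
\end{equation}

Step II: The case $\lambda<1$. By \eqref{vlow} and Plancherel's theorem,
$\|\partial_x^kv\|\gtrsim L^{-\frac n2-k}$. On the shell $\eta\le|\xi|L(t)\le2\eta$, \eqref{four} and
\eqref{mass} give, as $t\to\infty$,
\[
|\hat\bmo(t,\xi)|\ge|\xi|\beta(t)\big(\tfrac34|\mathfrak m|-o(1)\big)-CB(t)^{-1}
\gtrsim(bL)^{-1}.
\]
By \eqref{dec1}, $\|\bmo-\bu\|_{L^1}\lesssim\|v\|\|\bu\|=o((bL)^{-1})$. Thus $\hat\bu$ satisfies the
same lower bound on the shell, and $\|\partial_x^k\bu\|\gtrsim b^{-1}L^{-\frac n2-k-1}$.

Step III: The case $\lambda=1$, $\mu\ge n$. Take $M=\frac\mu2$. The Gagliardo--Nirenberg
and Young inequalities give
\[
\|U\|_\infty\lesssim\|U\|^{\frac2{n+2}}\|\nabla U\|_\infty^{\frac n{n+2}}
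\lesssim L^{-n\delta_2/2}\|U\|+L^{\delta_2}g .
\]
Here $\|U\|\lesssim L^{-1}\ln(eL)$ by \eqref{dec2}. With Proposition \ref{pr-ex}, this shows
that $g+\|U\|_\infty$ is integrable on $(0,\infty)$.

For very negative $j$, define $t_j\ge t_0$ by $2^jL(t_j)=\eta$. By \eqref{vlow},
$\|v_j(t)\|\gtrsim2^{jn/2}$ for $t_0\le t\le t_j$. For $t\ge t_j$, Lemmas \ref{le-rem}(ii) and
\ref{le-L1}(i) give $(2^jL)^M\|F_j\|\lesssim2^{jn/2}(g+\|U\|_\infty)$. Since $\Pi$ commutes
with $\mathcal A$, we may apply Lemma \ref{le-rev} to $W=\Pi U_j$ with $t_*=t_j$. It yields
\[
(2^jL(t))^M\|\Pi U_j(t)\|\ge2^{jn/2}\Big(c-C\int_{t_j}^\infty(g+\|U\|_\infty)\,d\tau\Big),
\qquad t\ge t_j .
\]
The integral tends to $0$ as $j\to-\infty$. So there is $j_0$ such that
$\|U_j(t)\|\gtrsim2^{jn/2}(1+2^jL)^{-M}$ for all $j\le j_0$ and $t\ge t_0$. Consequently,
for large $t$,
\[
\|\partial_x^kU\|^2\gtrsim\sum_{j\le j_0}2^{j(n+2k)}(1+2^jL)^{-\mu}\approx\Theta_k^2 .
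\]

Step IV: Case (ii). Here the constants depend on $\Phi$ but not on $\epsilon$. Fix $j$
with $\Delta_j\Pi\Phi\ne0$. By Lemma \ref{le-L1}(ii) and Proposition \ref{pr-ex},
\[
\int_0^\infty L^{\mu/2}\|F\|\,dt\lesssim\int_0^\infty gL^{\mu/2}\|U\|\,dt\lesssim\epsilon^2 .
\]
Lemma \ref{le-rev} with $t_*=0$ and $\eta=2^j$ gives
$L^{\mu/2}\|\Pi U_j\|\ge c\epsilon-C\epsilon^2$. For small $\epsilon$ it follows that
$\|\partial_x^kU\|\gtrsim\epsilon(1+t)^{-\mu/2}$ for every $k\le s$.
\epf

\section{Blow-up below the threshold}

\noindent{\it\bfseries Proof of Theorem \ref{th4}.}
Let $\lambda=1$, $0<\mu\le2$ and $x=(x_1,x')$. Fix a nonzero function $\phi\ge0$ in
$C_c^\infty$, supported in $\{|x_1|\le1,\ |x'|\le1\}$. For $D\ge1$ and small $\epsilon>0$ take
\[
\tilde\rho_0(x)=\epsilon D^{-\frac{n-1}2}\phi(x_1,x'/D),\qquad\bu_0=0 .
\]
Then $\|\tilde\rho_0\|_{H^s}\le C_s\epsilon$ uniformly in $D$. Suppose that $(\rho,\bu)$ is a
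$C^1$ solution on $[0,T]$ with $\rho>0$. All constants below are independent of
$\epsilon$, $D$ and $T$.

Step I: The support. The pair $(\tilde\rho,\bu)$ vanishes outside the set $\Sigma_t$ of
points within distance $t$ of $\{|x_1|\le1,\ |x'|\le D\}$. On $\Sigma_t$ we have
$y:=t+1-x_1\ge0$ and $|x'|\le D+\sqrt{2ty}$. Also $\Sigma_t$ contains
$[t,t+1]\times\{|x'|\le1\}$. Hence $V(t)=\int_{\Sigma_t}e^{x_1}dx$ satisfies
\begin{equation}\label{V}
e^t\lesssim V(t)\lesssim e^t(D^2+t)^{\frac{n-1}2}.
\end{equation}

Step II: The averaged system. With $\Psi$ as in \eqref{Psi}, set
\[
X=\int e^{x_1}\tilde\rho\,dx,\qquad P=\int e^{x_1}\rho u_1\,dx,\qquad
S=\int e^{x_1}\big(\rho u_1^2+\Psi(\tilde\rho)\big)dx .
\]
Integration by parts in \eqref{Euler} gives
\begin{equation}\label{ode}
X'=P,\qquad P'=X-bP+S .
\end{equation}
The function $\Psi$ is nonnegative and strictly convex on $(-1,\infty)$, and vanishes
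only at $0$. The energy $\int(\frac12\rho|\bu|^2+\frac1{\gamma-1}\Psi(\tilde\rho))\,dx$ is
nonincreasing, so $\int\Psi(\tilde\rho)\lesssim\epsilon^2$. By Jensen's inequality and \eqref{V},
\[
\Psi(X/V)\le V^{-1}\int e^{x_1}\Psi(\tilde\rho)\,dx\lesssim\epsilon^2 .
\]
For small $\epsilon$ this forces $|X|\le V/2$, and then $\Psi(X/V)\gtrsim X^2/V^2$. By the
Cauchy--Schwarz inequality, $P^2\le(V+X)\int e^{x_1}\rho u_1^2\,dx$. Therefore
\begin{equation}\label{S}
S\gtrsim(X^2+P^2)/V .
\end{equation}
Initially $X(0)\approx\epsilon D^{\frac{n-1}2}$ and $P(0)=0$. As long as $X>0$, \eqref{ode} gives
$(BP)'>0$, so $P\ge0$ and $X$ is nondecreasing. Thus $X>0$ and $P\ge0$ on $[0,T]$.

Step III: A Riccati inequality. Let $\theta=(1+b/2)^{-1}\in[\frac12,1]$ and
$H=X+\theta P$. Using $b'=-b^2/\mu$, we compute
\[
H'=\theta H+(1+\theta'-\theta b-\theta^2)P+\theta S,\qquad
1+\theta'-\theta b-\theta^2=\frac{2-\mu}{4\mu}\theta^2b^2\ge0 .
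\]
Since $\theta\ge1-b/2$, \eqref{S} gives $H'\ge(1-b/2)H+cH^2/V$. By \eqref{V}, the
positive function $z=e^{-t}(1+t)^{\mu/2}H$ therefore satisfies
\[
z'\ge c\,(1+t)^{-\frac\mu2}(D^2+t)^{-\frac{n-1}2}z^2,\qquad
z(0)\approx\epsilon D^{\frac{n-1}2}.
\]
Integrating $(-1/z)'$ over $[0,T]$, we obtain
\begin{equation}\label{life}
\epsilon D^{\frac{n-1}2}\int_0^T(1+t)^{-\frac\mu2}(D^2+t)^{-\frac{n-1}2}dt\le C .
\end{equation}
If $T\ge D^2$, the left side is $\gtrsim\epsilon D^{\frac{5-n}2-\mu}$. For $n=2,3$ we have
$\mu_n=\frac{5-n}2$. So if $\mu<\mu_n$, \eqref{life} fails once $D$ is large in terms of
$\epsilon$. This proves (i). If $n=2$, $\mu\le1$ and $D=1$, the integral in \eqref{life}
diverges as $T\to\infty$, which proves (ii).

Step IV: Proof of (iii). Suppose $\int_0^\infty\|\nabla\bu\|_\infty dt<\infty$, and choose
$x_0$ with $\omega(0,x_0)\ne0$. Along the particle path from $x_0$, \eqref{vort} gives
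\[
\|\nabla\bu(t)\|_\infty\gtrsim|\omega|\ge|\omega(0,x_0)|\,(1+t)^{-\mu}
\exp\Big(-C\int_0^\infty\|\nabla\bu\|_\infty d\tau\Big).
\]
The right side is not integrable for $\mu\le1$, a contradiction.
\epf

\noindent{\it\bfseries Proof of Corollary \ref{cor}.}
The map $v\mapsto\rho-1$ is a smooth diffeomorphism near $0$ that fixes $0$, and
$\|v\|_\infty$ is small. Moser's composition estimate, applied to this map and its
inverse, gives $\|\partial_x^k(\rho-1)\|\approx\|\partial_x^kv\|$ for $0\le k\le s$. The $L^q$ bounds
follow from the cases $k=0$ and $k=s$ of \eqref{dec1} by the Gagliardo--Nirenberg
inequality. For (ii), the corresponding $U_0$ has a fixed compact support and is
$O(\epsilon)$ in every $H^s$. So Theorem \ref{th1} applies if $\mu>\frac32$, and Theorem
\ref{th2} applies if $1<\mu\le\frac32$. The converse is Theorem \ref{th4}(ii).
\epf

\end{document}
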